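\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Creg}{\mathbb{C}_{\mathrm{reg}}}
\newcommand{\one}{\underline{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Dunkl-Laplace transform and Gindikin's set]
{The Dunkl-Laplace transform of the Opdam-Cherednik kernel: exact range and Gindikin's set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brennecken and R\"osler computed the Dunkl-Laplace transform of the Opdam-Cherednik kernel of type $A_{n-1}$ for multiplicities $k\geq 0$ and spectral parameters with $\re\lambda_j>k(n-1)$. We determine all pairs $(k,\lambda)$, with $k$ complex and non-singular, for which their integral converges absolutely, and we prove the identity on this whole set. For $k\geq0$ the exact condition is $\re\lambda_j>k(n-1)/2$. We then extend the identity to every non-singular $k$ and every $\lambda\in\C^n$ by means of multi-parameter Riesz distributions, and we decide which of these are complex measures. For $k\geq 0$, the positive ones are exactly those with $\lambda+\rho$ in Gindikin's set, formed with $2k$ in place of the Peirce constant. All results have counterparts for the Heckman-Opdam hypergeometric function.
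\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be an irreducible symmetric cone of rank $n$ and Peirce constant $d$, with invariant measure $d^*x$. Its generalized power functions satisfy
\begin{equation}\label{cone}
\int_\Omega e^{-(y\vert x)}\Delta_s(x)\,d^*x=\Gamma_\Omega(s)\,\Delta_s(y^{-1})\qquad(y\in\Omega),
\end{equation}
and the scope of this formula is well understood, see \cite[Chapter VII]{FK94}. The integral converges absolutely if and only if $\re s_j>\frac d2(j-1)$ for all $j$. For every $s\in\C^n$, the function $\Delta_s(y^{-1})$ is the Laplace transform of a Riesz distribution. By a theorem of Gindikin \cite{G75}, this distribution is a positive measure if and only if $s\in\Xi_n(d/2)$, where
\begin{equation}\label{Xi}
\Xi_n(k):=\bigl\{\bigl(u_j+k\cdot\#\{i<j:u_i>0\}\bigr)_{1\leq j\leq n}:\ u\in[0,\infty[^n\bigr\}.
\end{equation}

Macdonald \cite{M13} proposed a Laplace transform in which $d/2$ is replaced by a free parameter $k$. Baker and Forrester \cite{BF98} related it to Dunkl theory of type $A_{n-1}$, and its analytic foundations were laid by R\"osler \cite{R20}. Put
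\[
\mu_0=k(n-1),\qquad \Delta(x)=x_1\cdots x_n,\qquad \omega(x)=\prod_{i<j}|x_i-x_j|^{2k},
\]
and $\rho=-\frac k2(n-1,n-3,\ldots,1-n)$. Let $E$ be the Dunkl kernel, $\mathcal G$ the Opdam-Cherednik kernel in multiplicative coordinates, and $\Gamma_n$ Macdonald's gamma function. The main theorem of Brennecken and R\"osler \cite{BR23} is the following analogue of \eqref{cone}: if $k\geq0$, $\re\lambda_j>\mu_0$ and $\re z_j>0$ for all $j$, then
\begin{equation}\label{BR}
\int_{\R_+^n}E(-z,x)\,\mathcal G(\lambda,x)\,\Delta(x)^{-\mu_0-1}\omega(x)\,dx=\Gamma_n(\lambda+\rho)\,\mathcal G(\lambda,\tfrac1z).
\end{equation}
Symmetrization gives the same identity for the hypergeometric function $\mathcal F$.

In this paper we prove the counterparts for \eqref{BR} of all three facts recalled above. We admit every complex multiplicity for which the Dunkl kernel is defined, that is, every $k$ outside the singular set of \cite{DJO94}. In Theorem \ref{range} we show that for $n\geq2$ and $\re z_j>0$, the integral in \eqref{BR} converges absolutely \emph{if and only if}
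\begin{equation}\label{cond}
\re k>-\frac1n\quad\text{and}\quad
\sum_{j\in I}\re\lambda_j>\frac{\re k}{2}\,|I|\,(n-|I|)\ \text{ for all }\emptyset\neq I\subseteq\{1,\ldots,n\},
\end{equation}
and that \eqref{BR} then holds. For $\re k\geq 0$ this condition reduces to $\re\lambda_j>\re\mu_0/2$. For $\re k<0$ it is strictly stronger than what the poles of $\Gamma_n(\lambda+\rho)$ suggest.

In Theorem \ref{riesz} we remove all restrictions: for every non-singular $k$ and every $\lambda\in\C^n$, the function $\mathcal G(\lambda,1/z)$ is the Dunkl-Laplace transform of a unique tempered distribution supported in $\overline{\R^n_+}$. Theorem \ref{complex} describes exactly when this distribution is a complex measure. Finally, for $k\geq 0$ we obtain in Theorem \ref{positive} that
\begin{equation}\label{gind}
\begin{gathered}
\mathcal G(\lambda,\tfrac1z)\text{ is the Dunkl-Laplace transform of a positive measure}\\
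\Longleftrightarrow\quad\lambda+\rho\in\Xi_n(k).
\end{gathered}
\end{equation}
For $\mathcal F$, the condition is that some permutation of $\lambda$ satisfies \eqref{gind}. Positivity is the only question for which we assume $k\geq 0$.

The closest earlier results besides \cite{BR23} concern the line $\lambda+\rho=(\mu,\ldots,\mu)$, where $\mathcal G(\lambda,\cdot)=\Delta^\mu$. For these parameters and $k>0$, R\"osler \cite{R20} proved that positivity holds exactly on the Wallach set $\{0,k,\ldots,\mu_0\}\,\cup\,]\mu_0,\infty[$. This is the diagonal case of \eqref{gind}. The question which Riesz distributions are complex measures was studied by Sokal \cite{So11} for the one-parameter family on a symmetric cone. For real $k\geq0$, the sufficiency of \eqref{cond} can also be derived from \cite{BR23} and Schapira's estimates \cite{Sch08}. McSwiggen and Sahi \cite{MS26} recently represented the Opdam-Cherednik kernel as an ordinary Laplace transform, in the spectral variable, of a positive measure. That is a different statement from \eqref{gind}, and we do not use it.

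Our estimates come from first order systems with regular singularities, in the manner of Casselman and Mili\v ci\'c \cite{CM82} and de Jeu \cite{dJ93}. The positivity theorem uses the recursions of Knop and Sahi \cite{KS97}, which were carried over to the Opdam-Cherednik kernel by Brennecken \cite{B24}. Testing positivity against non-negative polynomials is the idea behind Shanbhag's principle, as used in \cite{R20}. We combine these tools with a formula for the restriction of Cherednik operators to the faces of $\overline{\R_+^n}$, which lowers the rank.

The paper is arranged as follows. Section 2 sets up the kernels for complex multiplicities, and Section 3 studies their behaviour at the boundary of $\R_+^n$. The domain of convergence is found in Section 4. The Riesz distributions are constructed in Section 5, and those which are measures are classified in Section 6.

\section{The type A Dunkl setting}

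We write $[n]=\{1,\ldots,n\}$, $\R_+=\,]0,\infty[$, $\underline s=(s,\ldots,s)$, $\tr x=x_1+\ldots+x_n$ and $H=\{z\in\C^n:\re z_j>0\text{ for all }j\}$. The group $\mathcal S_n$ permutes coordinates; $s_{ij}$ is the transposition of $i$ and $j$, and $s_j=s_{j,j+1}$. The Dunkl operators are
\[
T_j=\partial_j+k\sum_{i\neq j}\frac{1-s_{ij}}{x_j-x_i}.
\]
Throughout, $k$ belongs to the connected open set
\[
\Creg:=\C\setminus\{-p/q:\ p\in\N,\ 2\leq q\leq n,\ q\nmid p\},
\]
and $\kappa:=\re k$. By \cite{DJO94}, these are the multiplicities for which only constant polynomials are annihilated by all $T_j$. They have this property in each smaller rank as well. By \cite{O93a}, the Dunkl kernel, characterized by $T_jE(z,\cdot)=z_jE(z,\cdot)$ and $E(z,0)=1$, is holomorphic in $(k,z,x)\in\Creg\times\C^n\times\C^n$. It satisfies
\[
E(z,x)=E(x,z)=E(\sigma z,\sigma x),\quad E(sz,x)=E(z,sx),\quad E(\underline s,x)=e^{s\tr x}
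\]
for $\sigma\in\mathcal S_n$ and $s\in\C$. Its $\mathcal S_n$-mean in $x$ is the Bessel function $J(z,x)$.

\begin{lemma}\label{decay}
For $(k,z)$ in a compact subset of $\Creg\times H$ there are $\epsilon>0$ and constants $C_\alpha$ with $|\partial_x^\alpha E(-z,x)|\leq C_\alpha e^{-\epsilon|x|}$ for all $x\in[-1,\infty[^n$.
\end{lemma}

\begin{proof}
We follow \cite{dJ93}. Note that $\sum_jx_jT_j=\sum_jx_j\partial_j+k\sum_{i<j}(1-s_{ij})$. So for $x\in\C^n$ with $|x|=1$, the vector $v(\tau)=(E(-z,\tau\sigma x))_{\sigma\in\mathcal S_n}$ satisfies $v'=(D+k\tau^{-1}A)v$, where $A$ is constant and $D$ is diagonal with entries $-\langle z,\sigma x\rangle$. Integrating the resulting inequality for $\|v\|^2$ from $\tau=1$, we get
\[
|E(-z,x)|\leq C(1+|x|)^N\exp\bigl(-\min_\sigma\re\langle z,\sigma x\rangle\bigr)\qquad(x\in\C^n).
\]
If $x$ stays within bounded distance from $\R_+^n$, the exponent is at most $C-|x|\min_j\re z_j$. Now apply Cauchy's inequalities.
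\end{proof}

We need two families of Cherednik operators,
\[
\mathcal D_j=x_jT_j-\mu_0+k\sum_{i>j}s_{ij},\qquad Y_j=x_jT_j+k\sum_{i<j}s_{ij}.
\]
For $k\geq0$, the kernel $\mathcal G(\lambda,\cdot)$ of \cite{O95, BR23} is the analytic joint eigenfunction of the $\mathcal D_j$ with eigenvalues $\lambda_j-\mu_0/2$ and value $1$ at $\one$. It is convenient to take these eigenvalues as parameters. We therefore put
\[
a:=\lambda-\underline{\mu_0/2},\qquad g_a:=\mathcal G(\lambda,\cdot),\qquad
f_a:=\mathcal F(\lambda,\cdot)=\frac1{n!}\sum_{\sigma\in\mathcal S_n}\sigma g_a,
\]
and
\[
w:=\Delta^{-\mu_0-1}\omega,\qquad
\gamma(a):=\Gamma_n(\lambda+\rho)=d_n(k)\prod_{j=1}^n\Gamma(a_j),\qquad
d_n(k):=\prod_{j=1}^n\frac{\Gamma(1+jk)}{\Gamma(1+k)}.
\]
The function $d_n$ has removable singularities at the negative integers, and it is holomorphic and zero-free on $\Creg$. The weight $w$ is homogeneous of degree $-n$. When several ranks occur together, the rank is indicated by the length of the index vector. For $I\subseteq[n]$ we define
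\[
\ell_I:=\sum_{j\in I}a_j+k\binom{|I|}2=\sum_{j\in I}\lambda_j-\frac k2\,|I|\,(n-|I|).
\]

The next lemma goes back to Opdam \cite[Theorem 3.15]{O95}. We include the passage from $k\geq0$ to $k\in\Creg$, together with a rough bound.

\begin{lemma}\label{exist}
For $k\in\Creg$ and $a\in\C^n$, the solutions of $\mathcal D_jg=a_jg$ $(j\in[n])$ which are holomorphic near $\one$ form a line, spanned by a function $g_a$ with $g_a(\one)=1$. It extends holomorphically to $(k,a,x)\in\Creg\times\C^n\times H$. Locally uniformly in $(k,a)$, there is an estimate $|g_a(e^t)|\leq Ce^{L|t|}$ for $|\im t_j|\leq\pi/4$.
\end{lemma}

\begin{proof}
Put $x=e^t$ and expand $g=\sum_pg^{(p)}(t)$ into homogeneous polynomials. The difference $\frac{x_j}{x_j-x_i}-\frac1{t_j-t_i}$ is holomorphic near $0$. Hence the system expresses $T_jg^{(p)}$, with $T_j$ acting in $t$, through $g^{(0)},\ldots,g^{(p-1)}$, with coefficients polynomial in $(k,a)$. For $k\in\Creg$, the map $P\mapsto(T_jP)_j$ is injective on homogeneous polynomials of positive degree. This gives uniqueness. By Cramer's rule and induction, it also shows that the $g^{(p)}$, which exist for $k\geq0$, are polynomial in $a$ and rational in $k$ without poles in $\Creg$. Thus they form a formal solution for all $k\in\Creg$.

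Applying $\sum_jt_j\mathcal D_j$, we see that $v(\tau)=(g(e^{\tau\sigma t}))_\sigma$ solves a system $\tau v'=B(\tau t)v$. The entries of $B(t)$ are linear combinations of the $t_j$ and of the functions $(t_j-t_i)/(1-e^{t_i-t_j})$, with coefficients polynomial in $(k,a)$. So $B$ is holomorphic for $|\im(t_i-t_j)|<2\pi$. Formal power series solutions of such a Fuchsian system converge, locally uniformly in the parameters, and they continue along $0<\tau\leq1$. This gives the extension. Finally, $\|B(t)\|\leq C(1+|t|)$ for $|\im t_j|\leq\pi/4$, and Gronwall's inequality on $1/|t|\leq\tau\leq1$ gives the bound.
\end{proof}

Let $(\pi f)(x)=f(x_n,x_1,\ldots,x_{n-1})$. The raising operator of \cite{KS97} is $\Phi=x_n\pi$, and on parameters we put $\Phi a=(a_2,\ldots,a_n,a_1+1)$.

\begin{lemma}\label{relations}
\begin{enumerate}
\item[\rm(1)] $\Delta^sg_a=g_{a+\underline s}$, and $g_a$ is homogeneous of degree $\ell_{[n]}$.
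\item[\rm(2)] $(a_{j+1}-a_j+k)\,g_{s_ja}=\bigl((a_{j+1}-a_j)s_j+k\bigr)g_a$. In particular, $f_a$ is symmetric in $a$.
\item[\rm(3)] $\Phi g_a=g_{\Phi a}$.
\item[\rm(4)] A function $h$, holomorphic near $\one$, satisfies $Y_jh=-a_jh$ for all $j$ if and only if it is a multiple of $g_a(1/z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\iota f)(z)=f(1/z)$. Direct calculation gives
\begin{gather*}
\mathcal D_j\Delta^s=\Delta^s(\mathcal D_j+s),\qquad \sum_j\mathcal D_j=\sum_jx_j\partial_j-k\tbinom n2,\qquad Y_j\iota=-\iota\mathcal D_j,\\
\mathcal D_js_j=s_j\mathcal D_{j+1}+k,\qquad \mathcal D_is_j=s_j\mathcal D_i\quad(i\neq j,j+1),\\
\mathcal D_j\Phi=\Phi\mathcal D_{j+1}\quad(j<n),\qquad \mathcal D_n\Phi=\Phi(\mathcal D_1+1).
\end{gather*}
Now use the uniqueness in Lemma \ref{exist} and compare the values at $\one$.
\end{proof}

\section{Boundary behaviour of the Opdam-Cherednik kernel}

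Consider the vector $V(x)=(g_a(\sigma x))_{\sigma\in\mathcal S_n}$ on $\R_+^n$. For $1\leq m<n$, put $\theta_m=\sum_{p\leq m}x_p\partial_p$ and $r_m(x)=\max_{p\leq m<q}x_p/x_q$.

\begin{lemma}\label{ode}
Where $r_m(x)\leq\frac12$, we have $\theta_mV=(A_m+B_m(x))V$ with $\|B_m(x)\|\leq C|k|\,r_m(x)$. The matrix $A_m$ is independent of $x$, linear in $(k,a)$ and block triangular. Its diagonal blocks are indexed by the sets $I\subseteq[n]$ with $|I|=m$, and they are the scalars $\ell_I+km(n-m)$.
\end{lemma}

\begin{proof}
Sum the equations $\mathcal D_jg_a=a_jg_a$ over $j\in I$. On the left, each pair $\{i,j\}\subseteq I$ contributes $k(1-s_{ij})+ks_{ij}=k$. As $m\mu_0-k\binom m2=k\binom m2+km(n-m)$, we obtain
\begin{align*}
\sum_{j\in I}x_j\partial_jg_a={}&\bigl(\ell_I+km(n-m)\bigr)g_a-k\sum_{j\in I,\ i\notin I,\ i>j}s_{ij}g_a\\
&-k\sum_{j\in I,\ i\notin I}\frac{x_j}{x_j-x_i}(1-s_{ij})g_a.
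\end{align*}
Evaluate this at $\sigma x$, with $I=\sigma[m]$. The first line defines $A_m$. It is block triangular because each transposition in it replaces $I$ by a set with a larger sum of elements. The second line defines $B_m$, whose coefficients satisfy $|x_p/(x_p-x_q)|\leq 2r_m(x)$ for $p\leq m<q$.
\end{proof}

On the chamber $0<x_1\leq\ldots\leq x_n$ we use the coordinates $y_m=x_m/x_{m+1}\in\,]0,1]$ for $m<n$ and $y_n=x_n$. Then $\theta_m=y_m\,\partial/\partial y_m$ and $r_m=y_m$, and
\begin{equation}\label{weight}
|w(x)|\,dx=\prod_{m<n}y_m^{-\kappa m(n-m)}\prod_{i<j}(1-y_i\cdots y_{j-1})^{2\kappa}\prod_{m=1}^n\frac{dy_m}{y_m}.
\end{equation}

\begin{proposition}\label{upper}
Let $\beta_m=\min_{|I|=m}\re\ell_I$ and $\epsilon>0$. Then on this chamber
\[
\|V(x)\|\leq C\,y_n^{\beta_n}\prod_{m<n}y_m^{\beta_m+\kappa m(n-m)-\epsilon},
\]
where $C$ is locally uniform in $(k,a)\in\Creg\times\C^n$.
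\end{proposition}

\begin{proof}
By homogeneity we may take $y_n=1$. Put $\nu_m=\beta_m+\kappa m(n-m)-\epsilon$. Since $A_m$ is triangular, $\|\tau^{A_m}\|\leq C\tau^{\nu_m}$ for $0<\tau\leq1$, locally uniformly in $(k,a)$. Regard $V$ as a function of $\tau=y_m\leq\frac12$ alone. Variation of constants gives
\[
\tau^{-\nu_m}\|V(\tau)\|\leq C\|V(\tfrac12)\|+C\int_\tau^{1/2}u^{-\nu_m}\|V(u)\|\,du,
\]
with $C$ independent of the other coordinates. By Gronwall's inequality, $\|V(\tau)\|\leq C\tau^{\nu_m}\|V(\frac12)\|$. Now start at the point with coordinates $\max(y_m,\frac12)$, which lies in a fixed compact subset of $\R_+^n$, and lower one coordinate after the other.
\end{proof}

To show that this estimate is attained in the directions we need, we use the Harish-Chandra expansion, see \cite[Part I, Chapter 4]{HS94} and \cite{O93b}. For $k>0$, generic $a$ and $0<x_1<\ldots<x_n$ it reads
\begin{equation}\label{HC}
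f_a(x)=\sum_{\sigma\in\mathcal S_n}\mathbf c(\sigma a)\,\Theta_{\sigma a}(x),\qquad
\mathbf c(a)=\frac{d_n(k)}{n!}\prod_{j<i}\frac{\Gamma(a_i-a_j)}{\Gamma(a_i-a_j+k)}.
\end{equation}
Here $\Theta_a(x)$ is the product of $\prod_jx_j^{a_j+k(n-j)}$ and a power series in $y_1,\ldots,y_{n-1}$ with constant term $1$, convergent for $|y_m|<1$. The recursion for its coefficients, restricted to the monomials not containing $y_m$, is the recursion for the subsystem $A_{m-1}\times A_{n-m-1}$. Hence at $y_m=0$ this series is the product of the series belonging to $(a_1,\ldots,a_m)$ and $(a_{m+1},\ldots,a_n)$. The series depend only on $k$ and the differences of the parameters.

\begin{proposition}\label{limit}
Let $|I|=m$ with $1\leq m<n$, and put $a'=(a_j)_{j\in I}$, $a''=(a_i)_{i\notin I}$. Suppose that $\re(a_i-a_j)>0$ for all $j\in I$, $i\notin I$. If $x'\in\R_+^m$ and $x''\in\R_+^{n-m}$ have strictly increasing coordinates, then
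\[
\lim_{\tau\downarrow0}\frac{f_a(\tau x',x'')}{\tau^{\ell_I+km(n-m)}}
=C_k\prod_{j\in I,\ i\notin I}\frac{\Gamma(a_i-a_j)}{\Gamma(a_i-a_j+k)}\cdot f_{a'+\underline{k(n-m)}}(x')\,f_{a''}(x''),
\]
where $C_k=\binom nm^{-1}d_n(k)/\bigl(d_m(k)d_{n-m}(k)\bigr)\neq0$.
\end{proposition}

\begin{proof}
The hypothesis defines a connected open set $\mathcal O\subseteq\Creg\times\C^n$. By Lemma \ref{ode}, the vector $W(\tau)=\tau^{-\ell_I-km(n-m)}V(\tau x',x'')$ satisfies $\tau W'=(A+B(\tau))W$ for $\tau\leq\tau_0$, with $B(\tau)=O(\tau)$. Here $A$ is block triangular with scalar diagonal blocks $\ell_K-\ell_I$, $|K|=m$, and $\re(\ell_K-\ell_I)>0$ for $K\neq I$. Since $\prod_K(A-\ell_K+\ell_I)=0$, the eigenvalue $0$ is semisimple. So $\tau^A$ converges as $\tau\downarrow0$, and it is bounded on $]0,1]$, locally uniformly on $\mathcal O$. From
\[
W(\tau)=(\tau/\tau_0)^AW(\tau_0)-\int_\tau^{\tau_0}(\tau/u)^AB(u)W(u)\,\frac{du}u
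\]
and Gronwall's inequality, $W$ is bounded locally uniformly on $\mathcal O$. It then converges by dominated convergence, and the limit is holomorphic on $\mathcal O$ by Vitali's theorem.

It therefore suffices to treat $k>0$ and generic $a$. In \eqref{HC}, only those $\sigma$ contribute to the limit which move the entries of $a'$ to the first $m$ places. For them, $\tau^{-\ell_I-km(n-m)}\Theta_{\sigma a}$ tends to the product of two functions $\Theta$ of ranks $m$ and $n-m$, the first with parameters shifted by $k(n-m)$. Also, $\mathbf c(\sigma a)$ is the product of the two lower rank $\mathbf c$-functions, of $C_k$, and of the gamma quotients displayed above. Summing by means of \eqref{HC} in ranks $m$ and $n-m$ gives the claim.
\end{proof}

\section{The domain of convergence}

Let $U_n(k)$ be the set of all $a\in\C^n$ with
\[
\re\ell_I>0\quad\text{for all }\emptyset\neq I\subseteq[n],
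\]
except that we put $U_n(k)=\emptyset$ if $n\geq2$ and $\kappa\leq-1/n$. For $n\geq 2$ this is condition \eqref{cond}. If $\kappa\geq0$, then $U_n(k)=\{a:\re a_j>0\text{ for all }j\}$.

\begin{theorem}\label{range}
Let $k\in\Creg$, $a\in\C^n$ and $z\in H$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $a\in U_n(k)$.
\item[\rm(ii)] $E(-z,\cdot)\,g_a\,w$ is integrable over $\R_+^n$.
\item[\rm(iii)] $J(-z,\cdot)\,f_a\,w$ is integrable over $\R_+^n$.
\item[\rm(iv)] $f_a\,w$ is integrable over $]0,r[^n$ for some $r>0$.
\end{enumerate}
If they hold, then
\begin{align}
\int_{\R_+^n}E(-z,x)\,g_a(x)\,w(x)\,dx&=\gamma(a)\,g_a(\tfrac1z),\label{LG}\\
\int_{\R_+^n}J(-z,x)\,f_a(x)\,w(x)\,dx&=\gamma(a)\,f_a(\tfrac1z).\label{LF}
\end{align}
\end{theorem}

\begin{proof}
The case $n=1$ is Euler's integral, so let $n\geq2$.

\smallskip\noindent\emph{Step 1: {\rm(i)} implies {\rm(ii)} and {\rm(iii)}.}
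We first claim that for $y_1,\ldots,y_{n-1}\in\,]0,1[$,
\begin{equation}\label{walls}
\prod_{i<j}(1-y_i\cdots y_{j-1})\geq\prod_{m<n}(1-y_m)^{n/2}.
\end{equation}
Put $v_m=-\log(1-y_m)$. Then $-\log(1-y_i\cdots y_{j-1})\leq\min_{i\leq m<j}v_m$. A set of $r\leq n-1$ integers contains at most $r(r+1)/2\leq rn/2$ non-empty intervals. Applying this to the sets $\{m:v_m>s\}$, we get
\[
\sum_{i<j}\min_{i\leq m<j}v_m\leq\frac n2\int_0^\infty\#\{m:v_m>s\}\,ds=\frac n2\sum_{m<n}v_m,
\]
which proves \eqref{walls}. By Lemma \ref{decay}, Proposition \ref{upper}, \eqref{weight} and \eqref{walls}, on each chamber both integrands are dominated by a multiple of
\[
e^{-\epsilon y_n}y_n^{\beta_n-1}\prod_{m<n}y_m^{\beta_m-\epsilon-1}(1-y_m)^{n\min(\kappa,0)}\,dy.
\]
Under (i), this is integrable for small $\epsilon$. The domination is locally uniform on the convex open set $\mathcal U=\{(k,a):a\in U_n(k)\}$, so the integrals are holomorphic on $\mathcal U$.

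\smallskip\noindent\emph{Step 2: the identities.}
The right-hand side of \eqref{LG} is holomorphic on $\mathcal U$ as well. By \eqref{BR}, proved in \cite[Section 5]{BR23}, the two sides agree for $k>0$ and $\re a_j>\mu_0/2$. Hence they agree on $\mathcal U$. Symmetrization in $z$ gives \eqref{LF}. In particular, taking $z=\one$, we have
\begin{equation}\label{mellin}
\int_{\R_+^n}e^{-\tr x}\Delta(x)^sf_a(x)\,w(x)\,dx=d_n(k)\prod_{j=1}^n\Gamma(a_j+s)\quad\text{if }a+\underline s\in U_n(k).
\end{equation}

\smallskip\noindent\emph{Step 3: each of {\rm(ii)} and {\rm(iii)} implies {\rm(iv)}.}
This is clear, since $E(-z,0)=J(-z,0)=1$ and the cube is symmetric.

\smallskip\noindent\emph{Step 4: {\rm(iv)} implies {\rm(i)}.}
By homogeneity, the integral of $|f_aw|$ over $]0,r[^n$ equals $Cr^{\re\ell_{[n]}}$ for all $r>0$, with $0<C<\infty$. It tends to $0$ with $r$, so $\re\ell_{[n]}>0$. As $f_a(\one)=1$, the weight $\omega$ is integrable near $\one$. It is invariant under translation by $\R\one$ and homogeneous of degree $kn(n-1)$ on the complementary space of dimension $n-1$. This forces $\kappa>-1/n$.

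Suppose first that $\kappa\geq0$. The left-hand side of \eqref{mellin} is continuous for $\re s\geq0$ and holomorphic for $\re s>0$, and \eqref{mellin} holds for large $\re s$. The right-hand side has a pole at each $s=-a_j$, because $\Gamma$ has no zeros. Hence $\re a_j>0$ for all $j$, which is (i).

Now let $\kappa<0$ and suppose that (i) fails. Among all subsets of $[n]$ which minimize $\re\ell_I$, including $\emptyset$ with $\ell_\emptyset=0$, choose $I$ of maximal cardinality $m$. Then $\re\ell_I\leq0$ and $m\geq1$. Also $m<n$, since $\re\ell_{[n]}>0$. For $i\notin I$ and $j\in I$, comparison with $I\cup\{i\}$ and $I\setminus\{j\}$ gives
\[
\re(a_i+km)>0,\qquad\re\bigl(a_j+k(m-1)\bigr)\leq0.
\]
Therefore $\re(a_i-a_j)>\re(a_i-a_j+k)>0$. So Proposition \ref{limit} applies, and none of its gamma quotients vanishes. The two lower rank functions there are real-analytic and not identically zero. Thus, for almost every choice of the $y_p$ with $p\neq m$, formula \eqref{weight} shows that the density of $|f_aw|\,dx$ with respect to $dy$ is asymptotic to a positive multiple of $y_m^{\re\ell_I-1}$ as $y_m\downarrow0$. This contradicts (iv).
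\end{proof}

\section{Multi-parameter Riesz distributions}

Let $\mathcal S'_+$ denote the space of tempered distributions on $\R^n$ with support in $\overline{\R_+^n}$. Fix a smooth symmetric cutoff function $\chi$ with bounded derivatives, supported in $]-1,\infty[^n$ and equal to $1$ near $\overline{\R_+^n}$. As in \cite{R20}, the Dunkl-Laplace transform of $u\in\mathcal S'_+$ is
\[
\mathcal Lu(z)=\langle u,\chi\,E(-z,\cdot)\rangle\qquad(z\in H).
\]
Here the weight $\omega$ is regarded as part of $u$, and $\chi$ will be omitted from now on. By Lemma \ref{decay}, the test function is a Schwartz function which depends holomorphically on $(k,z)$.

The operators $T_j$ and $Y_j$ act continuously on the Schwartz space, and their transposes preserve $\mathcal S'_+$. Put $\langle T_ju,\varphi\rangle=-\langle u,T_j\varphi\rangle$ and $\langle Y_j^tu,\varphi\rangle=\langle u,Y_j\varphi\rangle$. The operator $Y_j$ has the same effect on $E(-z,x)$ in either variable, because this is true of $x_jT_j$ and of the transpositions. Hence
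\begin{equation}\label{intertwine}
\mathcal L(T_ju)=z_j\mathcal Lu,\qquad\mathcal L(x_ju)=-T_j\mathcal Lu,\qquad\mathcal L(Y_j^tu)=Y_j\mathcal Lu.
\end{equation}
In particular, $\mathcal Lu$ determines the moments
\begin{equation}\label{moments}
\langle u,p\,e^{-\tr}\rangle=\bigl(p(-T)\mathcal Lu\bigr)(\one),\qquad p\in\C[x_1,\ldots,x_n].
\end{equation}
These give the Taylor series at $\one$ of the ordinary Laplace transform of $u$, so they determine $u$. Thus $\mathcal L$ is injective for every $k\in\Creg$.

\begin{theorem}\label{riesz}
For every $k\in\Creg$ and $a\in\C^n$ there is a unique $R_a\in\mathcal S'_+$ with
\[
\mathcal LR_a(z)=g_a(\tfrac1z)\qquad(z\in H).
\]
It depends holomorphically on $(k,a)$ and is homogeneous of degree $\ell_{[n]}-n$. If $a\in U_n(k)$, then $R_a$ is the measure $\gamma(a)^{-1}g_aw\,dx$ on $\R_+^n$. For arbitrary $a$, it has this density on the set of $x\in\R_+^n$ with distinct coordinates, and it vanishes on $\R_+^n$ if $1/\gamma(a)=0$.
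\end{theorem}

\begin{proof}
Uniqueness has just been shown. For $a\in U_n(k)$, the stated measure is homogeneous and locally finite, hence tempered, and it has the required transform by Theorem \ref{range}.

Let $\mathcal B$ be the product of a connected, relatively compact open subset of $\Creg$ meeting $\R_+$ and a ball in $\C^n$. It suffices to construct a holomorphic family on each such $\mathcal B$. Choose $l\in\N$ with $\kappa+l>0$ on $\overline{\mathcal B}$, and write $\omega=\omega_k$. Apply Bernstein's theorem \cite{Be72} $l$ times to the non-negative polynomial $\omega_1$. This gives a polynomial $P\neq0$ and a differential operator $Q$, with coefficients polynomial in $k$ and $x$, such that
\[
P(k)\,\omega_k=Q\,\omega_{k+l}\quad\text{as tempered distributions, for }\kappa>0.
\]
Lemma \ref{exist} and Cauchy's inequalities on the polydiscs $|\zeta_j-x_j|\leq x_j/2$ give
\[
|\partial^\alpha g_a(x)|\leq C_\alpha x^{-\alpha}\prod_j(x_j+1/x_j)^L\qquad(x\in\R_+^n),
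\]
uniformly on $\mathcal B$. Hence for large $N\in\N$, the function $h=1_{\R_+^n}\,g_a\Delta^{N-\mu_0-1}$ has continuous derivatives on $\R^n$ up to the order of $Q$, of uniformly polynomial growth. We also take $N$ so large that $\re a_j+N>0$ on $\mathcal B$. Then
\[
\langle\widetilde R,\varphi\rangle:=\frac1{\gamma(a+\underline N)}\int_{\R^n}\omega_{k+l}\;Q^t\bigl(h\cdot\Delta(-T)^N\varphi\bigr)\,dx
\]
defines a holomorphic family in $\mathcal S'_+$ on $\mathcal B$. For $\kappa>0$ it equals $P(k)\Delta(T)^NR_{a+\underline N}$. By \eqref{intertwine} and Lemma \ref{relations}(1),
\[
\mathcal L\widetilde R(z)=P(k)\,g_a(1/z)
\]
for $\kappa>0$, and hence on all of $\mathcal B$. If $P(k_0)=0$, then $\widetilde R$ vanishes at $k=k_0$ by injectivity, so both $\widetilde R$ and $P$ may be divided by $k-k_0$. Repeating this, we find that $R_a:=\widetilde R/P(k)$ is holomorphic on $\mathcal B$ and has the required transform.

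Homogeneity and the density away from the walls follow by analytic continuation. For $\kappa>0$, continuation in $a$ shows that the density formula holds on all of $\R_+^n$. So if some $a_j\in-\N_0$, then $R_a$ vanishes on $\R_+^n$ for $\kappa>0$, and therefore for all $k\in\Creg$.
\end{proof}

The symmetrization $S_a:=\frac1{n!}\sum_\sigma\sigma R_a$ satisfies $\mathcal LS_a(z)=f_a(1/z)$ and is symmetric in $a$. Note that $\langle R_a,e^{-\tr}\rangle=\langle S_a,e^{-\tr}\rangle=1$. In rank $0$ we put $R=S=1$ and let $U_0(k)$ be a point.

We next restrict the operators $Y_j$ to coordinate subspaces. For $K\subseteq[n]$, let $Z_K=\{x:x_i=0\text{ for all }i\in K\}$. For $j\notin K$, let $Y_j^K$ be the corresponding operator of rank $n-|K|$ in the variables $(x_i)_{i\notin K}$, taken in their natural order. For smooth $\varphi$ we have, on $Z_K$,
\begin{equation}\label{face}
Y_j\varphi=\begin{cases}
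\displaystyle k\cdot\#\{i\in K:i<j\}\,\varphi+k\sum_{i\notin K,\ i<j}s_{ij}\varphi&\text{if }j\in K,\\[14pt]
\displaystyle\bigl(Y_j^K+k|K|\bigr)\varphi-k\sum_{i\in K,\ i>j}s_{ij}\varphi&\text{if }j\notin K.
\end{cases}
\end{equation}
Indeed, $x_jT_j\varphi$ vanishes on $Z_K$ in the first case, and $x_j/(x_j-x_i)=1$ for $i\in K$ in the second. Each transposition written in \eqref{face} maps $Z_K$ to some $Z_{K'}$, where $|K'|=|K|$ and $K'$ has a smaller sum of elements than $K$.

\begin{proposition}\label{calculus}
\begin{enumerate}
\item[\rm(1)] A distribution $u\in\mathcal S'_+$ satisfies $Y_j^tu=-a_ju$ for all $j$ if and only if it is a multiple of $R_a$.
\item[\rm(2)] $(a_{j+1}-a_j+k)\,R_{s_ja}=\bigl((a_{j+1}-a_j)s_j+k\bigr)R_a$.
\item[\rm(3)] $\pi(x_1R_a)=a_1R_{\Phi a}$ and $\Delta R_a=a_1\cdots a_n\,R_{a+\one}$.
\item[\rm(4)] $R_{(0,b)}=\delta_0\otimes R_{b+\underline k}$ for all $b\in\C^{n-1}$.
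\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from \eqref{intertwine}, Lemma \ref{relations}(4) and the injectivity of $\mathcal L$. Parts (2) and (3) follow from Lemma \ref{relations} if $a\in U_n(k)$, and in general by analytic continuation. For $K=\{1\}$ both sums in \eqref{face} are empty. Hence $u=\delta_0\otimes R_{b+\underline k}$ satisfies $Y_1^tu=0$ and $Y_{j+1}^tu=(-(b_j+k)+k)u=-b_ju$. Since $\langle u,e^{-\tr}\rangle=1$, part (4) follows from (1).
\end{proof}

\section{Complex measures and Gindikin's set}

By a complex measure we mean a locally finite one. If $R_a$ or $S_a$ is a complex measure, then its total variation is homogeneous, and so has polynomial growth. We begin with a reduction for the symmetric case.

\begin{lemma}\label{sym}
\begin{enumerate}
\item[\rm(1)] If $S_a$ is a complex measure and no $a_j$ is zero, then $a\in U_n(k)$.
\item[\rm(2)] If $S_{(0,b)}$ is a complex, respectively positive, measure, then so is $S_{b+\underline k}$.
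\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\Delta S_a=a_1\cdots a_nS_{a+\one}\neq0$, so $S_a$ does not vanish on $\R_+^n$. By Theorem \ref{riesz}, $1/\gamma(a)\neq0$ and $f_aw$ is integrable near $0$. Apply Theorem \ref{range}.

(2) By Proposition \ref{calculus}(4), $S_{(0,b)}$ is carried by the boundary of $\overline{\R_+^n}$. Push it forward under the map which orders the coordinates increasingly and deletes the first one, and let $\nu$ be the symmetrization of the result. For each symmetric polynomial $p$ in $n$ variables,
\[
\langle\nu,p(0,\cdot)\,e^{-\tr}\rangle=\langle S_{(0,b)},p\,e^{-\tr}\rangle=\langle S_{b+\underline k},p(0,\cdot)\,e^{-\tr}\rangle.
\]
Every symmetric polynomial in $n-1$ variables has the form $p(0,\cdot)$. So the symmetric distributions $\nu$ and $S_{b+\underline k}$ have the same moments \eqref{moments}, and they coincide.
\end{proof}

\begin{theorem}\label{complex}
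Let $k\in\Creg$ and $a\in\C^n$.
\begin{enumerate}
\item[\rm(1)] $R_a$ is a complex measure if and only if there is a possibly empty set $I=\{i_1<\ldots<i_m\}\subseteq[n]$ such that
\begin{equation}\label{string}
(a_{i_1},\ldots,a_{i_m})=(0,-k,\ldots,-(m-1)k),\qquad(a_j+mk)_{j\notin I}\in U_{n-m}(k).
\end{equation}
\item[\rm(2)] $S_a$ is a complex measure if and only if some permutation of $a$ has this property.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Sufficiency in {\rm(1)}.} Fix $I$, and let $b=(a_j)_{j\notin I}$ vary in the open set given by \eqref{string}. If $I=[m]$, then Proposition \ref{calculus}(4) gives
\begin{equation}\label{tensor}
R_a=\delta_0^{\otimes m}\otimes R_{b+\underline{mk}}.
\end{equation}
This is a measure whose total variation on each ball is locally bounded in $b$, by Step 1 in the proof of Theorem \ref{range}. A general $I$ is reached by replacing adjacent pairs $(-(l-1)k,b_p)$ with $(b_p,-(l-1)k)$. By Proposition \ref{calculus}(2), $R_a$ is then a linear combination of permutations of \eqref{tensor}, with coefficients holomorphic off the hyperplanes $b_p=-lk$, $1\leq l\leq m$. So for test functions supported in a fixed ball, $|\langle R_a,\varphi\rangle|\leq C\|\varphi\|_\infty$ locally uniformly off these hyperplanes. Each admissible $b$ is the centre of a small polydisc whose distinguished boundary avoids them. As $\langle R_a,\varphi\rangle$ is holomorphic in $b$, Cauchy's formula gives the same bound at $b$. Thus $R_a$ is a measure.

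\smallskip\noindent\emph{Necessity in {\rm(1)}.} Suppose that $u=R_a$ is a complex measure. Decompose $\overline{\R_+^n}$ into the faces $F_K=\{x:x_i=0\text{ exactly for }i\in K\}$, and call $K$ charged if $|u|(F_K)>0$. Among the charged sets of minimal cardinality $m$, choose $I=\{i_1<\ldots<i_m\}$ with the largest sum of elements. Write $x'=(x_i)_{i\in I}$ and $x''=(x_j)_{j\notin I}$, and consider test functions
\[
\varphi(x)=\eta(x')\,\Delta(x'')\,\psi(x''),\qquad\eta\in C_c^\infty(\R^m),\ \eta(0)=1,\quad\psi\in C_c^\infty(\R^{n-m}).
\]
Such a function vanishes on $Z_K$ unless $K\subseteq I$. If $K\neq I$ is charged, then by the choice of $I$, neither $K$ nor any of the sets $K'$ arising from \eqref{face} is contained in $I$. Hence $\varphi$ and all $Y_j\varphi$ vanish on $F_K$. On $F_I$, the sums in \eqref{face} vanish for the same reason.

Let $\nu=\Delta(x'')\cdot u|_{F_I}$, a non-zero tempered measure carried by $\R_+^{n-m}$. Since $Y_j^I\Delta=\Delta(Y_j^I+1)$, the equations $\langle u,Y_j\varphi\rangle=-a_j\langle u,\varphi\rangle$ become
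\begin{align*}
k(l-1)\langle\nu,\psi\rangle&=-a_{i_l}\langle\nu,\psi\rangle&&(1\leq l\leq m),\\
\langle\nu,(Y_j^I+1+mk)\psi\rangle&=-a_j\langle\nu,\psi\rangle&&(j\notin I).
\end{align*}
The first line is the first condition in \eqref{string}. If $m<n$, put $c=(a_j+mk)_{j\notin I}$. By the second line and Proposition \ref{calculus}(1), $\nu$ is a non-zero multiple of $R_{c+\one}$. As $\nu$ is carried by the open orthant, Theorem \ref{riesz} shows that $1/\gamma(c+\one)\neq0$. Away from the walls, $u|_{F_I}$ is therefore a non-zero multiple of $g_cw\,dx''$. So $g_cw$ is integrable near $0$, and hence so is $f_cw$. By Theorem \ref{range}, $c\in U_{n-m}(k)$.

\smallskip\noindent\emph{Part {\rm(2)}.} Sufficiency follows from (1) by symmetrization. Necessity follows from Lemma \ref{sym} by induction on $n$, because $(0,b)$ has property \eqref{string} whenever $b+\underline k$ has it.
\end{proof}

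We come to positivity, for $k\geq0$. Since $(\lambda+\rho)_j=a_j+k(j-1)$, the condition $\lambda+\rho\in\Xi_n(k)$ means that $a$ belongs to
\[
X_n:=\bigl\{\bigl(u_j-k\cdot\#\{i<j:u_i=0\}\bigr)_{1\leq j\leq n}:\ u\in[0,\infty[^n\bigr\}.
\]
Looking at the first zero of $u$, we obtain a recursive description: $a\in X_n$ if and only if either $a\in\R_+^n$, or
\begin{equation}\label{rec}
a=(c,0,b)\quad\text{with }0\leq p<n,\ c\in\R_+^p,\ b+\underline k\in X_{n-p-1}.
\end{equation}
Note also that initial segments of an element of $X_n$ belong to the corresponding sets of lower rank, and that $\R_+^p\times X_q\subseteq X_{p+q}$.

\begin{theorem}\label{positive}
Let $k\geq0$ and $a=\lambda-\underline{\mu_0/2}\in\C^n$.
\begin{enumerate}
\item[\rm(1)] $R_a$ is a positive measure if and only if $\lambda+\rho\in\Xi_n(k)$.
\item[\rm(2)] $S_a$ is a positive measure if and only if $\sigma\lambda+\rho\in\Xi_n(k)$ for some $\sigma\in\mathcal S_n$.
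\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.

\smallskip\noindent\emph{Sufficiency in {\rm(1)}.} For $k\geq 0$ and real $a$ we have $g_a>0$ on $\R_+^n$, by \cite{Sch08}. So $R_a\geq0$ if $a\in\R_+^n$. Now let $a=(c,0,b)$ be as in \eqref{rec}. Then $(c,b)+\underline k\in X_{n-1}$, and by induction
\[
R_{(0,c,b)}=\delta_0\otimes R_{(c,b)+\underline k}\geq0.
\]
Move the zero past $c_1,\ldots,c_p$ in turn. By Proposition \ref{calculus}(2), the $j$-th step applies the operator $(c_js_j+k)/(c_j+k)$, which preserves positivity. Hence $R_a\geq0$.

\smallskip\noindent\emph{Necessity in {\rm(1)}.} Let $R_a\geq0$. Proposition \ref{calculus}(3) gives
\[
a_1=\langle R_a,x_1e^{-\tr}\rangle\geq0,
\]
and if $a_1>0$, it also gives $R_{\Phi a}\geq0$. We iterate this argument. Either all $a_j$ are positive, or $a=(c,0,b)$ with $c\in\R_+^p$ and
\[
\delta_0\otimes R_{(b,\,c+\one)+\underline k}=R_{(0,\,b,\,c+\one)}=R_{\Phi^pa}\geq0.
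\]
In the second case, $(b,c+\one)+\underline k\in X_{n-1}$ by induction. Its initial segment $b+\underline k$ then belongs to $X_{n-p-1}$, so $a\in X_n$ by \eqref{rec}.

\smallskip\noindent\emph{Part {\rm(2)}.} Sufficiency follows from (1). Conversely, let $S_a\geq0$. If some $a_j$ is zero, then Lemma \ref{sym}(2), the induction hypothesis and \eqref{rec} show that a permutation of $a$ lies in $X_n$. In particular, $a$ is then real.

Otherwise $\alpha:=\min_j\re a_j>0$ by Lemma \ref{sym}(1), and it remains to show that $a$ is real. We have $\gamma(a)^{-1}f_a\geq0$ and $f_a(\one)=1$, so $f_a\geq0$. By \eqref{mellin}, it follows for real $s>-\alpha$ and $t\in\R$ that
\[
|\gamma(a+\underline{s+it})|\leq\gamma(a+\underline s)\qquad\text{and}\qquad S_{a+\underline s}\geq0.
\]
Choose $j$ with $\re a_j=\alpha$, put $t=-\im a_j$, and let $s\downarrow-\alpha$. The left-hand side of the first inequality tends to infinity, hence so does the right-hand side. Therefore some entry of $a$ equals $\alpha$. By continuity, $S_{a-\underline\alpha}\geq0$. As $a-\underline\alpha$ has a zero entry, it is real by the case already treated.
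\end{proof}

\begin{remark}
The order of the parameters matters. Let $n=2$ and $k>0$, and let $r_s$ be the distribution $x_+^{s-1}/\Gamma(s)$ on $\R$. Proposition \ref{calculus} gives
\[
R_{(0,b)}=\delta_0\otimes r_{b+k},\qquad
R_{(b,0)}=\frac{b\,(r_{b+k}\otimes\delta_0)+k\,(\delta_0\otimes r_{b+k})}{b+k}.
\]
For $-k<b<0$, the first is a positive measure and the second is a measure of both signs. At $b=-k$, the first is the point mass at the origin, while the second, understood as a limit, is not a measure.
\end{remark}

\begin{remark}
For $a_j=\mu-k(j-1)$ we have $g_a=\Delta^\mu$, and $R_a$ is the Riesz distribution of \cite{R20}. Let $k>0$. Theorem \ref{positive} then recovers the generalized Wallach set. Theorem \ref{complex} shows that this distribution is a complex measure exactly if $\re\mu>\mu_0$ or $\mu\in\{0,k,\ldots,\mu_0\}$.
\end{remark}

\end{document}
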